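# The Marriage Problem at Low Temperature: The Entropy of Bachelors, Polygamists and Couples

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the random marriage problem with groups of unequal size, in which staying single or taking several partners has a random price. For convex prices we prove that the replica symmetric free energy is exact at all temperatures, including $T=0$. The ground state is solved in closed form with polygamy, and with exponentially distributed costs for bachelors.

We then determine how the entropy vanishes, for couple costs whose density behaves as $\ell^r$ near zero, $r\ge0$. If bachelors have a finite price, the entropy is linear in $T$, with an explicit coefficient. For perfect matchings it is quadratic. In that case the free energy is analytic at every $T>0$ and smooth down to $T=0$, and we obtain its expansion to all orders. For $r=0$ the coefficients are rational polynomials in odd zeta values.

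## I. Introduction

A group of $N$ men and a group of $M$ women are to be paired. Every possible couple carries a random cost, and society looks for the cheapest arrangement. When $M=N$ and everybody has one partner, this is the random assignment problem, treated with replicas by Mézard and Parisi [1] and by Orland [2].

Nieuwenhuizen [3] let the groups differ in size and admitted bachelors and polygamists at a price. He derived a replica symmetric free energy and solved it at $T=0$ for a fixed bachelor's cost. He also found an entropy vanishing as $T^2$, by a calculation for a society without bachelors. He left open the low temperature role of polygamy and the case of broadly distributed bachelor's costs.

Much has since become rigorous. The ground state energy of perfect matchings was established by Aldous [4], Wästlund [5] and Larsson [6], and uniqueness for its cavity equation in [4,7]. The minimum edge cover, which amounts to free polygamy without bachelors, was solved in [8,9]. At positive temperature, Talagrand [10] treated unequal groups at high $T$, and Salez [11] justified the cavity method for subgraphs of tree-like graphs with log-concave degree weights. Recently Shkrob [12] proved the replica symmetric formula for perfect matchings at every $T>0$. The results stated there give differentiability outside a countable set of temperatures, and no rate for the approach to the ground state.

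We add three things. Theorem 1 proves the replica symmetric formula for the general model with finite bachelor's costs. Its proof builds on the monotonicity method of [11]. Theorem 2 shows that the entropy of this model is linear in $T$, so the quadratic law of [3] does not survive the admission of bachelors. Theorem 3 concerns perfect matchings. It excludes a phase transition at any temperature and gives the complete low temperature expansion, whose first thermal term is the prediction of [3].

Section II fixes the scaling and Section III derives the free energy. Section IV treats low temperatures and the two solvable ground states. A discussion follows, and the Appendix contains the error estimates for Theorem 3.

## II. Scaling of the problem

The costs $\ell_{ij}\ge0$ of the couples are independent and identically distributed, with $\mathbb P(\ell\le x)\sim{\rm const}\cdot x^{q}$ as $x\to0$, where $q=r+1>0$. In [3] a cost is a weighted mean of two opinions with exponents $r_a$ and $r_b$, and $r=r_a+r_b+1$. We measure all costs and the temperature in a unit of order $N^{-1/q}$, chosen so that

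$$N\,\mathbb P(\ell_{ij}\le x)\to\Lambda(x)=\frac{x_+^q}{\Gamma(q+1)},\qquad \lambda=\Lambda' .\tag{1}$$

The left side is also at most $Cx^q$. Our $T$ is the $\hat T$ of [3], and $M/N\to\nu\in(0,\infty)$.

A state is a set of couples, $n_{ij}\in\{0,1\}$. If man $i$ has $n_i$ partners and woman $j$ has $m_j$, its energy is

$$\mathcal H=\sum_{ij}n_{ij}\ell_{ij}+\sum_iV_i(n_i)+\sum_jW_j(m_j).\tag{2}$$

The $V_i$ are independent copies of a random convex function $V$ on $\{0,1,\dots\}$, and likewise for $W$. They are independent of each other and of the $\ell_{ij}$. We normalize $V(1)=W(1)=0$. The bachelor's costs $A=V(0)\ge0$ and $B=W(0)\ge0$ are assumed to have finite moments of all orders. The increments $c_k=V(k)-V(k-1)$ are nondecreasing and may equal $+\infty$ for $k\ge2$. The model of [3] has $c_k=\mu\in[0,\infty]$ for $k\ge2$.

Let $F_N=-T\ln\sum e^{-\mathcal H/T}$, with $F_N=\min\mathcal H$ at $T=0$, and let $S_N=-\partial F_N/\partial T$. We use

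$$\varphi(u)=T\ln(1+e^{u/T}),\qquad p=\varphi',\qquad T\,h(u/T)=\varphi(u)-u\,p(u).\tag{3}$$

At $T=0$, $\varphi(u)=u_+$. The function $h(g)$ is the entropy of a two-level system with gap $gT$. It is even, and $\int_{\mathbb R}h=\pi^2/3$. We put $\bar h(g)=h(\min(g,0))$.

## III. The partition sum and cavity fields

### A. The cavity equations

Consider one man who may accept any finite set $S$ from a list of offers with effective costs $\xi=(\xi_j)$. His free energy and cavity field are

$$\Psi(V,\xi)=-T\ln\sum_Se^{-[V(|S|)+\sum_{j\in S}\xi_j]/T},\qquad X(V,\xi)=\Psi(V,\xi)-\Psi(V(\cdot+1),\xi),\tag{4}$$

with minima at $T=0$. Let $H$ be the entropy of $S$. An extra offer $x$ is accepted with probability $p(X-x)$ and lowers $\Psi$ by $\varphi(X-x)$. Convexity gives $X\le A$, and $\Psi(V(\cdot+1),\xi)\le V(1)=0$. Adding the offers one at a time, we find

$$A-\sum_j\varphi(A-\xi_j)\le\Psi\le X\le A.\tag{5}$$

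Two monotonicity properties hold [11].

(a) *$X$ is nondecreasing in each offer.* Let $e_k$ be the elementary symmetric functions of the numbers $e^{-\xi_i/T}$, $i\ne j$. They are log-concave in $k$. Hence $Z_m=\sum_ke^{-V(k+m)/T}e_k$, a convolution of log-concave sequences, is log-concave in $m$. So $e^{X/T}=(Z_1+uZ_2)/(Z_0+uZ_1)$ is nonincreasing in $u=e^{-\xi_j/T}$. The case $T=0$ is a limit.

(b) *For $T>0$ the mean of $|S|$ is strictly decreasing in each offer.* Given $|S|=k$, the probability of $j\in S$ is $ue_{k-1}/(ue_{k-1}+e_k)$. This is nondecreasing in $k$, zero at $k=0$ and positive at $k=1$. So $1_{j\in S}$ and $|S|$ have positive covariance.

The cavity equations for the fields of men and women are

$$X\overset d=X\big(V,(\ell_j-Y_j)\big),\qquad Y\overset d=X\big(W,(\ell'_j-X_j)\big).\tag{6}$$

Here $(\ell_j)$ and $(\ell_j')$ are Poisson processes of intensities $\nu\lambda$ and $\lambda$, and $X_j,Y_j$ are independent copies of $X,Y$. The indices $m$ and $w$ will mark quantities computed from these offers for a man and for a woman. In expectations $X$ and $Y$ are independent. As an auxiliary device we also allow $\lambda$ to be cut off at $\ell=L$.

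At $T=0$ the $k$-th best offer is accepted when it is below $-c_k$. The number of a man's offers below $x$ is Poisson with mean $P(x)=\nu\,\mathbb E\Lambda(x+Y)$. Therefore

$$\mathbb P(X>x)=\mathbb P\big({\rm Poisson}(P(x))<\#\{k:c_k<-x\}\big).\tag{7}$$

*Continuity.* Let the law of $Y$ converge while staying stochastically below $B$. Let $T$ converge as well, and let $L$ be fixed or tend to infinity. Use the same $\ell_j$ throughout, and quantile couplings in which each $Y_j$ converges and $Y_j\le B_j$. The offers with $j>J$ change $\Psi$ and $X$ by at most $\sum_{j>J}\varphi(A+B_j-\ell_j)$. Their total entropy is at most $\sum_{j>J}\bar h((A+B_j-\ell_j)/T)$. The full sums increase with $T$ and have all moments. Hence $\Psi$ and $X$ converge almost surely and in all moments. So does $H$ if the limiting temperature is positive.

*Uniqueness.* We assume $T>0$, or $T=0$ and $L=\infty$. By (a), the maps in (6) reverse stochastic order. Iterate them from the extreme values $-\infty$ and $A,B$. The iterates converge monotonically to laws $X^-\le X^+$ and $Y^-\le Y^+$ that enclose every solution. Both $(X^+,Y^-)$ and $(X^-,Y^+)$ solve (6).

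Let $d_m(Y)$ and $d_w(X)$ be the mean numbers of accepted offers. Both are nondecreasing. For any solution, Mecke's formula for Poisson processes gives

$$d_m(Y)=\nu\int\lambda(\ell)\,\mathbb E\,p(X+Y-\ell)\,d\ell=\nu\,d_w(X).$$

Thus

$$d_m(Y^-)=\nu d_w(X^+)\ge\nu d_w(X^-)=d_m(Y^+)\ge d_m(Y^-),$$

and all these numbers are equal. For $T>0$, (b) forces $Y^+=Y^-$, and then $X^+=X^-$.

For $T=0$ we have $d_m=\sum_k\mathbb P({\rm Poisson}(P(-c_k))\ge k)$. The term $k=1$ forces $\mathbb E\Lambda(A+Y^+)=\mathbb E\Lambda(A+Y^-)$. In a monotone coupling, $Y^+$ and $Y^-$ can therefore differ only where $Y^+\le-a^*$, with $a^*={\rm ess\,sup}\,A$. So the two functions $P$ agree for $x\le a^*$. Since $X\le a^*$, eq. (7) gives $X^+=X^-$, and then $Y^+=Y^-$.

Hence (6) has exactly one solution. By (5), continuity and uniqueness, it depends continuously on $T$ and converges as $L\to\infty$.

### B. The quenched free energy

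Given all other couples, forming $(i,j)$ costs at least $\ell_{ij}-A_i-B_j$. Forbidding this couple thus raises $F_N$ by at most $\varphi(A_i+B_j-\ell_{ij})$, and its entropy is at most $\bar h((A_i+B_j-\ell_{ij})/T)$. Consequently $\mathbb ES_N\le CN$ for bounded $T$. Adding a person changes $F_N$ by an amount with bounded second moment, as in (5). The Efron–Stein inequality then gives ${\rm Var}\,F_N=O(N)$, and we may take $M=\lfloor\nu N\rfloor$.

Write $\ell_{ij}$ as the quantile of a uniform variable $U_{ij}$. Forbid the couples with $NU_{ij}>\Lambda(L)$ and give the others the cost $\Lambda^{-1}(NU_{ij})$. By (1) and the bounds above, this changes $\mathbb EF_N/N$ by an amount that vanishes as $N\to\infty$ and then $L\to\infty$. We first treat this sparse model at $T>0$.

*Locality.* The neighborhood of depth $d$ of a given person or allowed couple converges to a Poisson tree. Condition on all couples outside this tree. A boundary man with $k$ outside partners then has field $-c_{k+1}\in[-\infty,A]$, and similarly for women. By (a), the fields next to the root lie between the two extreme iterates of (6). These are ordered and have the same limit in law, so their difference tends to zero in probability as $d\to\infty$. The Gibbs marginal at the root therefore converges to the one defined by (4) and (6).

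*Free energy.* We use the scheme of Aizenman, Sims and Starr [13]. Adding a man changes $F_N$ by $A+T\ln{\rm Prob}(\text{he is single})$. Allowing one more couple changes it by $T\ln{\rm Prob}(\text{it is not formed})$. Both Gibbs probabilities refer to the enlarged system. By locality and the moment bounds, the mean changes converge to $\mathbb E\Psi_m$ and $-\mathbb E\varphi(X+Y-\ell)$.

To pass from $N$ to $N+1$, lower the density of allowed couples from $\lambda/N$ to $\lambda/(N+1)$, which removes a mean number $\nu\Lambda(L)+o(1)$ of them. Then add one man and $\lfloor\nu(N+1)\rfloor-\lfloor\nu N\rfloor$ women. Summing the increments shows that $\mathbb EF_N/N$ tends to

$$f(T)=\mathbb E\Psi_m+\nu\,\mathbb E\Psi_w+\nu\int\lambda(\ell)\,\mathbb E\varphi(X+Y-\ell)\,d\ell.\tag{8}$$

*Entropy.* Let $\langle\cdot\rangle$ denote the Gibbs average. Conditioning on the couples not involving man $i$ gives

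$$\langle e^{(V_i(n_i)-A_i)/T}\rangle\le\prod_j\big(1+e^{(B_j-\ell_{ij})/T}\big).$$

Jensen's inequality and $V_i(n_i)\ge A_i-A_in_i$ show that $\langle V_i(n_i)\rangle$ is bounded in $L^2$. So the mean energy per man also converges, by locality, to

$$u=\mathbb E\langle V(|S|)\rangle_m+\nu\,\mathbb E\langle W(|S|)\rangle_w+\nu\int\ell\lambda(\ell)\,\mathbb E\,p(X+Y-\ell)\,d\ell.\tag{9}$$

Insert $\Psi=\langle V(|S|)+\sum_{j\in S}\xi_j\rangle-TH$ in (8), and use Mecke's formula and (3). The entropy $s=(u-f)/T$ becomes

$$s(T)=\mathbb EH_m+\nu\,\mathbb EH_w-\nu\int\lambda(\ell)\,\mathbb E\,h\Big(\frac{X+Y-\ell}T\Big)d\ell.\tag{10}$$

The relation $f(T_2)-f(T_1)=-\int_{T_1}^{T_2}s\,dT$ passes to the limits $N\to\infty$ and $L\to\infty$ by dominated convergence, and $s$ is continuous. As $F_N$ is concave in $T$, its derivative converges too. Finally, $0\le F_N(0)-F_N(T)\le TS_N(T)$, and (8) is continuous at $T=0$. We have proved the following.

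**Theorem 1.** *For all $r>-1$, $\nu>0$ and $T\ge0$, eq. (6) has a unique solution, and $F_N/N$ converges in probability to (8). For $T>0$, $S_N/N$ converges in probability to $s=-f'$, given by (10).*

For the costs of [3], the sum in (4) equals $e^{-A/T}+e^{\mu/T}[\prod_j(1+e^{-(\mu+\xi_j)/T})-1]$. Formal expansion of its mean logarithm reproduces the function $z_a$ of that paper. Thus (8) is its replica symmetric free energy in cavity form.

## IV. Low temperatures

### A. The entropy with bachelors and polygamists

Let $r\ge0$. At $T=0$, let $S_0$ and $S_1$ be the optimal sets for $V$ and $V(\cdot+1)$. They are almost surely unique. By the acceptance rule above (7), there are two possibilities.

- $S_1=S_0$ and $X=-c_{|S_0|+1}$. A new partner would be an additional one. We call such a field *pinned*.
- $S_1$ is $S_0$ without its worst offer, and $X$ equals that offer. A new partner would replace an old one.

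For $T>0$, let $H^*$ be the sum of the entropies of the variables $1_{j\in S}$, and put $\theta=H/H^*\in[0,1]$. By Mecke's formula the last term of (10) is $-\mathbb EH_m^*=-\nu\mathbb EH_w^*$. Hence

$$s=\mathbb E[H-\tfrac12H^*]_m+\nu\,\mathbb E[H-\tfrac12H^*]_w .$$

Write $H-\frac12H^*=(\theta-\frac12)H^*$, apply Mecke's formula to the sum $H^*$, and substitute $\ell=X+Y+Tg$. This gives the exact relation

$$\mathbb E[H-\tfrac12H^*]_m=\nu T\int h(g)\,\mathbb E\big[\lambda(X+Y+Tg)\,(\theta_g-\tfrac12)\big]\,dg,\tag{11}$$

where $\theta_g$ is computed after adding the offer $X+Tg$ to those that define $X$.

Let $T\to0$ in the coupling of Section III A, used for the offers defining both $X$ and $Y$. Choose $J$ such that $\ell_j>A+B_j$ for all $j>J$. The offers beyond $J$ have total acceptance probability and total entropy exponentially small in $1/T$. The first $J$ offers converge. So the measures for $V$ and $V(\cdot+1)$ concentrate exponentially fast on $S_0$ and $S_1$.

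The added offer is accepted with probability exactly $1/(1+e^g)$. The enlarged system therefore becomes a two-level system, whose states are $S_0$ and $S_1$ together with the new offer. Its entropy tends to $h(g)$. The two states differ in one offer if $X$ is pinned and in two otherwise. Hence $\theta_g\to1$ in the first case and $\theta_g\to\frac12$ in the second.

The factor $\lambda$ in (11) is at most $C(1+A+B+|g|)^r$, so dominated convergence applies. It converges to $\lambda(X+Y)$, except when $r=0$ and the limits obey $X+Y=0$. An unpinned field has no atoms, so this exception has positive probability only when both fields are pinned. Both then converge exponentially fast, and the factor tends to $1_{g>0}$. As $h$ is even, this amounts to setting $\lambda(0)=\frac12$. Using $\int h=\pi^2/3$ and adding the women's term, we arrive at the following law.

**Theorem 2.** *For $r\ge0$, as $T\to0$,*

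$$s(T)=\frac{\pi^2}6\rho\,T+o(T),\qquad \rho=\nu\,\mathbb E\big[\lambda(X+Y)\,(1_{X\text{ pinned}}+1_{Y\text{ pinned}})\big],\tag{12}$$

*where $X,Y$ solve (6) at $T=0$, and $\lambda(0)=\frac12$ if $r=0$. Unless $A=B=0$ almost surely, $\rho>0$.*

The last claim holds because, given $A$ and $B$, with positive probability neither person accepts an offer. Both fields are then pinned and $X+Y=A+B$.

As an example take $r=0$, no polygamy, and fixed costs $A=a$, $B=b$ with $a+b>0$. A field is pinned exactly when the person is single, and then $X+Y>0$, because $Y>-a$ and $X>-b$. So $\rho=\nu(x_m+x_w)$, where $x_m,x_w$ are the probabilities of being single in the cavity solution. For equal groups, each bachelor contributes an entropy $\pi^2T/6$.

### B. A special case with polygamy at $T=0$

Take $r=0$, $\nu=1$ and the same cost law for both groups. By uniqueness, $X$ and $Y$ have the same law. Put $G(x)=\mathbb P(X>x)$. Then

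$$P'(x)=G(-x),\qquad f(0)=2\,\mathbb E\Psi+\int PG\,dx=2\,\mathbb EV(|S|)+\int PG\,dx.\tag{13}$$

Here we used $\int PG=\frac12\mathbb E(X+Y)_+^2$. The last form follows from $\Psi=V(|S|)+\sum_{j\in S}\xi_j$ and Mecke's formula.

Let a bachelor pay $a$ and let each extra partner cost $\mu$. All offers exceed $-a$, so polygamy is absent if $\mu\ge a$. Let $0<\mu<a$. By (7), $G=1$ for $x<-\mu$, $G=e^{-P}$ on $[-\mu,a)$, and $G=0$ beyond.

Put $z=e^{-P(\mu)}$ and $y=P(-\mu)$. On $(\mu,a)$ we have $P'=1$, so $G=ze^{\mu-x}$. On $(-a,-\mu)$ this gives $P=z(e^{\mu+x}-e^{\mu-a})$. On $(-\mu,\mu)$ the equation is $G'(x)=-G(x)G(-x)$. Thus $G(x)+G(-x)$ is a constant $\gamma$, and $G=\gamma/(1+e^{\gamma x})$. Matching at $\pm\mu$ yields

$$y=(1-e^{\mu-a})z,\qquad\gamma=z+e^{-y},\qquad y+\ln z+\mu\gamma=0.\tag{14}$$

Every positive root $z$ defines a solution of (6), so there is exactly one.

A person is single with probability $z-y$ and has on average $y-1+e^{-y}$ extra partners. The intervals $(-a,-\mu)$ and $(\mu,a)$ together contribute $2y-2(a-\mu)(z-y)-y\ln z$ to $\int PG$. Eqs. (13) and (12) then give

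$$f(0)=y(2-\ln z)+2\mu(\gamma-1)-\int_z^{\gamma-z}\frac{\ln u}{\gamma-u}\,du,\qquad\rho=2\big[z-y+z(1-e^{-y})\big].\tag{15}$$

Two limits can be checked.

- For $\mu\to a$ we get $y=0$ and $\gamma=1+e^{-\gamma a}$, the equation of [3]. If then $a\to\infty$, we find $f(0)\to\pi^2/6$ and $\rho\to0$.
- For $\mu\to0$ and $a\to\infty$ we get $z=e^{-z}$ and $f(0)=z^2+2z$, the edge cover constant of [8].

### C. Exponential costs for bachelors at $T=0$

Keep $r=0$ and $\nu=1$, forbid polygamy, and let $A$ and $B$ be exponential with mean $1/\eta$. Then $G(x)=e^{-P(x)-\eta x_+}$. For $x>0$ put $u=P(-x)$. Eq. (13) gives $u'=-G$ and $G'=-(\eta+e^{-u})G$. Both $u$ and $G$ vanish at infinity, so

$$G=\eta u+1-e^{-u},\qquad 2e^{-y}=1+\eta y,\qquad x=\int_u^y\frac{dv}{\eta v+1-e^{-v}},\tag{16}$$

where now $y=P(0)$. A person is single with probability $\eta\int_0^\infty G=\eta y$. Changing variables to $u$, we find

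$$\mathbb E\Psi=\mathbb EX=\int_0^y\frac{\eta u}G\,du,\qquad\int PG\,dx=y^2+2\int_0^y\frac{ue^{-u}}G\,du .$$

One partial integration gives the energy, and $\rho=2\eta\int_0^\infty P'G\,dx$. Thus

$$f(0)=-y^2-2\int_0^y\ln(\eta u+1-e^{-u})\,du,\qquad\rho=2\eta(1-e^{-y}).\tag{17}$$

As $\eta\to0$, $y\to\ln2$ and $f(0)\to\pi^2/6$.

### D. The entropy of perfect matchings

Now let $M=N$, give everybody exactly one partner, and take $r\ge0$. We use the following known results. For each $T>0$ the equation

$$X\overset d=-T\ln\sum_je^{-(\ell_j-X_j)/T}\tag{18}$$

has a unique real-valued solution. It has a finite mean, and $F_N/N$ converges almost surely to $f=2\mathbb EX+\int\lambda(\ell)\,\mathbb E\varphi(X+X'-\ell)\,d\ell$, with $X'$ an independent copy [12, Theorem 1.1]. At $T=0$ the equation $X\overset d=\min_j(\ell_j-X_j)$ also has a unique solution ([4] for $r=0$, [7] for $r>0$).

Let $\omega$ be independent of $X$, with $\mathbb P(\omega>x)=\exp(-e^{x-\gamma_E})$, where $\gamma_E$ is Euler's constant. Then $\mathbb E\omega=0$. By the Laplace functional of the Poisson process, (18) is equivalent to

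$$G(x):=\mathbb P(X+T\omega>x)=e^{-P(x)},\qquad P(x)=\mathbb E\Lambda(x+X-T\omega).\tag{19}$$

The difference of two copies of $\omega$ is logistic, so $\mathbb E(u+T\omega-T\omega')_+=\varphi(u)$. Therefore

$$f=\mathcal F(P):=\int\big[2(e^{-P}-1_{x<0})+Pe^{-P}\big]dx.\tag{20}$$

We close (19) with the Bessel kernel of [1–3]. Put $j(u)=1-J_0(2e^{u/2-\gamma_E})>0$. Then

$$\mathbb E(x-\omega)_+=\int j(x+y)\,\mathbb P(\omega>y)\,dy,$$

since both sides equal $\sum_{k\ge1}(-1)^{k-1}e^{k(x-\gamma_E)}/(k\,k!)$. Also $\Lambda(x)=\int(x-\ell)_+\,d\lambda(\ell)$, where $d\lambda$ is a positive measure, equal to $\delta_0$ if $r=0$. It follows that

$$P=\mathcal K_Te^{-P},\qquad\mathcal K_T\phi(x)=\int K_T(x+y)\phi(y)\,dy,\qquad K_T(x)=\int j\Big(\frac{x-\ell}T\Big)d\lambda(\ell),\tag{21}$$

with $K_0=\lambda$. The function $b=j-1_{u>0}$ is $O(e^{-|u|/4})$, and

$$\mathcal K_T\phi(x)=\mathcal K_0\phi(x)+T\int b(u)\,(\mathcal K_0\phi)'(x-Tu)\,du.\tag{22}$$

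Weber's integral $\int_0^\infty t^{z-1}J_0(2\sqrt t)\,dt=\Gamma(z)/\Gamma(1-z)$ gives, for $|z|<\frac14$,

$$1+z\int b(u)e^{-zu}du=e^{-2\gamma_Ez}\frac{\Gamma(1-z)}{\Gamma(1+z)}=\exp\sum_{k=3,5,\dots}\frac{2\zeta(k)}kz^k .$$

Taylor expansion of (22) thus turns (21) into the formal equation

$$P=\exp\Big(\sum_{k=3,5,\dots}t_k\partial^k\Big)\mathcal K_0e^{-P},\qquad t_k=\frac{2\zeta(k)}kT^k.\tag{23}$$

In the Appendix we prove that (23) has a unique power series solution in the $t_k$ around the ground state solution $P_0$. We also prove that its substitution in (20) gives the true Taylor series of $f$ at $T=0$.

Treat the $t_k$ as independent variables, and write (23) as $P=\mathcal KG$. The operator $\mathcal K$ is symmetric, because $\mathcal K_0$ is symmetric and $\partial\mathcal K_0=-\mathcal K_0\partial$. The derivative $\dot P=\partial P/\partial t_k$ obeys $\dot P+\mathcal K(G\dot P)=\partial^kP$. Multiplying by $G$ and integrating gives $\int G(1+P)\dot P=\int G\,\partial^kP$. By (20),

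$$\frac{\partial f}{\partial t_k}=-\int e^{-P}\partial^kP\,dx.\tag{24}$$

The coefficient of $t_3$ is therefore $-\kappa_r$, where

$$\kappa_r=\int e^{-P_0}P_0'P_0''\,dx .$$

This is positive, since $P_0$ is increasing, convex and not affine.

For $r=0$ every order can be solved. Here $P_0=\ln(1+e^x)$ and $f(0)=\zeta(2)$. Put $\sigma=P_0'$, so that $\partial=\sigma(1-\sigma)\,d/d\sigma$, and write $P=P_0+R(\sigma)$ with $R(0)=0$. The derivative of (23) is

$$\sigma+\partial R=\exp\Big(\sum_kt_k\partial^k\Big)\big[\sigma e^{-R(1-\sigma)}\big].$$

Suppose that the lower order coefficients of $R$ are rational polynomials vanishing at $0$. All the terms they produce are then divisible by $\sigma(1-\sigma)$. The next coefficient $R_\alpha$ solves

$$\frac{dR_\alpha}{d\sigma}+\frac{R_\alpha(1-\sigma)}{1-\sigma}=\text{a known rational polynomial}.\tag{25}$$

The left side maps $\sigma^n$ to $n\sigma^{n-1}+(1-\sigma)^{n-1}$, whose leading coefficient $n-(-1)^n$ is nonzero. So it is a bijection from $\sigma\mathbb Q[\sigma]$ to $\mathbb Q[\sigma]$, and the induction continues. In (24) the factor $\partial^kP$ is divisible by $\sigma(1-\sigma)$. Every coefficient of $f$ is thus the integral over $[0,1]$ of a rational polynomial.

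At $t=0$, (24) equals $-\int_0^1\partial^{k-2}\sigma\,d\sigma$, which is $-\frac16,\frac1{30},-\frac1{42}$ for $k=3,5,7$. For the coefficient of $t_3$, the right side of (25) is $1-6\sigma+6\sigma^2$, so $R_3=\frac54\sigma-3\sigma^2+\frac32\sigma^3$. One more derivative of (24) gives, at $t=0$,

$$\frac{\partial^2f}{\partial t_3\partial t_k}=-\int_0^1R_3\,\frac{\partial^k\sigma-(1-\sigma)\partial^{k-1}\sigma}{\sigma(1-\sigma)}\,d\sigma .$$

The fraction is $-3\sigma+4\sigma^2$ for $k=3$, and $-15\sigma+100\sigma^2-180\sigma^3+96\sigma^4$ for $k=5$. The results are $\frac1{20}$ and $-\frac1{28}$. Together with the Appendix, this proves our last theorem.

**Theorem 3.** *For perfect matchings with $r\ge0$, the free energy $f$ is real analytic on $(0,\infty)$ and infinitely differentiable on $[0,\infty)$. Its Taylor series at $0$ is given by (20) and (23). At every $T>0$, $S_N/N\to s=-f'$ almost surely, and*

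$$s(T)=2\zeta(3)\kappa_rT^2+O(T^4),\qquad\kappa_r>0.$$

*For $r=0$ and $n\ge1$, the coefficient of $T^n$ in $f$ is a rational linear combination of products $\zeta(k_1)\cdots\zeta(k_m)$, with odd $k_i\ge3$ summing to $n$. In particular,*

$$f=\zeta(2)-\frac{\zeta(3)}9T^3+\frac{\zeta(5)}{75}T^5+\frac{\zeta(3)^2}{90}T^6-\frac{\zeta(7)}{147}T^7-\frac{\zeta(3)\zeta(5)}{105}T^8+O(T^9),$$

$$s=\frac{\zeta(3)}3T^2-\frac{\zeta(5)}{15}T^4-\frac{\zeta(3)^2}{15}T^5+\frac{\zeta(7)}{21}T^6+\frac{8\zeta(3)\zeta(5)}{105}T^7+O(T^8).$$

The convergence of $S_N/N$ follows, as before, from concavity.

## V. Discussion

Replica symmetry is exact for the marriage problem with unequal groups, bachelors and polygamy, whenever the bachelor's costs are finite and the price of the number of partners is convex. Eqs. (14)–(17) solve the ground state in a case of each of the two problems left open in [3].

The entropy distinguishes two kinds of society. Eq. (11) shows that replacing one partner by another contributes nothing at order $T$. Only changes in a person's number of partners do. These changes exist whenever bachelors have a finite price, and they give the linear law familiar from two-level systems in glasses. Perfect matchings forbid them, and the entropy then starts at $T^2$. Its first term for $r=0$, $\zeta(3)T^2/3$, is the one predicted in [3].

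Theorem 1 holds for all $r>-1$, but Theorems 2 and 3 are proved only for $r\ge0$. Their proofs use that $\lambda$ is locally bounded and nondecreasing. We do not claim that the series in Theorem 3 converges, and we have not treated non-convex prices.

## Appendix: Analyticity and control of the expansion

Write $P_T$ and $G_T$ for the functions in (19). Constants are uniform for $T$ in a bounded interval.

**1. Uniform bounds.** Let $m=\mathbb EX$ and $Z_\pm=X\pm T\omega$. As $\Lambda$ is convex, $P_T(x)\ge\Lambda(x+m)\ge x+m-C$. By (19), $\mathbb P(Z_++m>x)\le e^{C-x}$. Taking the mean gives $m\le C$.

Since $\mathbb P(Z_+>x)\ge\mathbb P(\omega>0)\,\mathbb P(X>x)$, the variables $X+m$ and $Z_-+m$ also have uniform exponential upper tails. Hence, for $x\ge0$,

$$\mathbb P(Z_+\le m-x)\le P_T(m-x)=\mathbb E\Lambda(Z_-+m-x)\le Ce^{-cx}.$$

As $Z_+-m$ has mean zero, $\mathbb E|Z_\pm-m|\le C$. By Markov's inequality, $P_T(m+x_0)\ge1$ for a fixed $x_0$.

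If $m\to-\infty$ along a sequence of temperatures, then $Z_-+m\to-\infty$ in probability, with a uniform exponential upper tail. This would give $P_T(m+x_0)\to0$, a contradiction.

So $|m|\le C$, $P_T(x)\ge\Lambda(x-C)$, and $X$ has uniform exponential tails. Every limit law as $T\to T_0\ge0$ satisfies (19) at $T_0$. By uniqueness, $G_T\to G_{T_0}$. The convergence is uniform, since these are continuous survival functions.

**2. Function spaces.** Let $\mathscr P$ and $\mathscr G$ be the spaces of continuous complex functions with norms $\sup|\psi|/w$ and $\sup|\phi|/v$, where

$$w(x)=\begin{cases}(1+x)^q,&x\ge0,\\(1+|x|)^{-2},&x\le0,\end{cases}\qquad v(x)=(1+x_+)^{-q-3}.$$

Both $\mathcal K_0$ and $\partial\mathcal K_0$ are bounded from $\mathscr G$ to $\mathscr P$, where $\partial\mathcal K_0\phi(x)=\int\phi(\ell-x)\,d\lambda(\ell)$. The norm of a translation on $\mathscr P$ grows only polynomially with the shift. By (22), $\mathcal K_T:\mathscr G\to\mathscr P$ is therefore bounded and norm-continuous in $T\ge0$.

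Step 1 shows that $G_T$ is continuous in $\mathscr G$, so $P_T=\mathcal K_TG_T$ is continuous in $\mathscr P$. Since $P_T\ge cx_+^q-C$, the maps $P\mapsto e^{-P}\in\mathscr G$ and $P\mapsto\mathcal F(P)$ are holomorphic and bounded on a ball of fixed radius around $P_T$.

**3. The linearized equation.** Put $\mathcal L_T\psi=\mathcal K_T(G_T\psi)$. We claim that $1+\mathcal L_T$ is invertible on $\mathscr P$ for every $T\ge0$. Related positive operators appear at $T=0$ in [5,6].

For $\|\psi\|\le1$, the function $G_T\psi$ is integrable at $-\infty$ and decays exponentially at $+\infty$. Thus $\mathcal L_T\psi$ is uniformly $O(x^{q-1})$ at $+\infty$ and $O(|x|^{-3})$ at $-\infty$, that is, $o(w)$ at both ends. These functions are locally equicontinuous, since translation of $K_T$ is continuous in $L^1_{\rm loc}$. So $\mathcal L_T$ is compact, and it suffices to exclude the eigenvalue $-1$.

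Differentiating (21) gives $\mathcal L_TP_T'=P_T'$. Moreover $P_T'>0$, because $Z_-$ is unbounded above. Suppose $\psi=-\mathcal L_T\psi$. Since $K_T\ge0$, we have $|\psi|\le\mathcal L_T|\psi|$. By symmetry of the kernel,

$$\int P_T'G_T\,\mathcal L_T|\psi|=\int P_T'G_T\,|\psi| .$$

Hence $|\mathcal L_T\psi|=\mathcal L_T|\psi|$ everywhere. As $K_T>0$ on $(0,\infty)$, $\psi$ has constant phase on every half-line $(-x,\infty)$, and so on $\mathbb R$. Then $\mathcal L_T\psi$ has the same phase, which forces $\psi=0$.

By continuity in $T$, the inverses are uniformly bounded. The holomorphic implicit function theorem now applies with uniform radii. For complex $\tau$ near $1$, the equation $P=\tau\mathcal K_Te^{-P}$ has a unique solution $P_{T,\tau}$ in a fixed ball around $P_T$, and this solution is holomorphic in $\tau$. For any $P$ in that ball,

$$\|P-P_T\|\le C\,\|P-\mathcal K_Te^{-P}\|.\tag{26}$$

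**4. Analyticity.** Fix $T>0$. Since $K_{tT}(tx)=t^{q-1}K_T(x)$, the function $x\mapsto P_{tT}(tx)$ solves $P=t^q\mathcal K_Te^{-P}$. As in Step 2, it tends to $P_T$ in $\mathscr P$ when $t\to1$. For real $t$ near $1$ it therefore equals $P_{T,t^q}$, and

$$f(tT)=t\,\mathcal F(P_{T,t^q}).$$

The right side is holomorphic and bounded in a fixed disc around $t=1$. Hence $f$ is analytic at $T$, and Cauchy's estimate gives

$$|f^{(k)}(T)|\le C_kT^{-k},\qquad0<T\le1.\tag{27}$$

**5. The expansion.** The operator $\mathcal K_0$ gains one derivative. By induction, all derivatives of $P_0$ lie in $\mathscr P$. Likewise, $(1+\mathcal L_0)^{-1}$ preserves the class of functions with all derivatives in $\mathscr P$.

Each order of (23) has the form $(1+\mathcal L_0)P_\alpha=g_\alpha$, where $g_\alpha$ is built from lower orders and belongs to this class. So the formal solution exists and is unique. The decay of its coefficients also justifies the partial integrations leading to (24).

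Let $P^{[n]}$ be this solution truncated after order $T^n$. For small $T$, each derivative of $e^{-P^{[n]}}$ is uniformly bounded in $\mathscr G$. Apply Taylor's formula in (22), using the exponential decay of $b$. This gives

$$\|P^{[n]}-\mathcal K_Te^{-P^{[n]}}\|=O(T^{n+1}).$$

Both $P^{[n]}$ and $P_T$ tend to $P_0$, so (26) applies and yields $\|P_T-P^{[n]}\|=O(T^{n+1})$. Hence $f(T)=\mathcal F(P^{[n]})+O(T^{n+1})$ for every $n$.

Finally, subtract from $f$ a smooth function with this Taylor series, which exists by Borel's lemma. The difference $g$ vanishes faster than every power of $T$, and its derivatives obey (27). For $\epsilon\le T/2$, Taylor's formula on $[T-\epsilon,T]$ gives

$$|g'(T)|\le\frac2\epsilon\sup|g|+\epsilon\sup|g''| .$$

Taking for $\epsilon$ a high power of $T$ shows that $g'$ also vanishes faster than every power. By induction, so do all derivatives of $g$. Thus $f$ is smooth at $T=0$, and its series may be differentiated term by term.
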